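\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}


\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\title{Projective perfect codes and projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\vc#1{\bar{#1}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\BB{\mathcal{B}}
\def\PG{\mathrm{PG}}
\def\rank{\mathrm{rank}}

\begin{document}
\maketitle

\begin{abstract}
The known arithmetic conditions allow a $1$-perfect code of length $q+1$ over an alphabet of any size~$q$, but such codes are known only if $q$ is a prime power. Call a code projective if its alphabet is a group~$\Gamma$ with a zero adjoined and the code is closed under multiplication by the elements of~$\Gamma$. We show that the weight-$3$ words of a projective $1$-perfect code of length $q+1$ determine a symmetric or skew generalized conference matrix. If $\Gamma$ is abelian, this gives a projective plane of order~$q$, so the Bruck--Ryser theorem applies to these codes. For an arbitrary group~$\Gamma$, we prove that no such code exists if $q\equiv2\pmod 4$, $q>2$; this includes orders that the Bruck--Ryser theorem allows. We also construct projective $1$-perfect codes of length $q+1$ that are not equivalent to group codes, and prove that for prime~$q$ every transitive $1$-perfect code of this length is equivalent to the Hamming code.

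Keywords: perfect codes, MDS codes, non-prime-power alphabets, projective planes, generalized conference matrices, projective tilings
\end{abstract}

\section{Introduction}\label{s:intro}

We study $1$-perfect codes of length $q+1$ over an alphabet of size~$q$. They are the shortest nontrivial $1$-perfect codes, and they coincide with the MDS codes with parameters $(q+1,q^{q-1},3)_q$. Two questions about them resemble the two classical questions about finite projective planes. Must $q$ be a prime power? If $q$ is prime, must the code be equivalent to a linear one? For linear codes, the resemblance is explained by duality: the dual of the Hamming code of length $q+1$ is an affine plane. Nonlinear codes have no duals, and to our knowledge no way of obtaining a plane from a nonlinear perfect code has been known. We give one for the codes that are closed under multiplication by scalars. Over a finite field, such codes arise from the projective tilings studied by Krotov~\cite{Krotov}.

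We first recall what is known. Over alphabets of non-prime-power size, there are no nontrivial perfect codes of radius at least~$3$, and radius~$2$ is excluded for many alphabets; see~\cite{Bennett} and the references there. Much less is known for radius~$1$~\cite{Heden}. Golomb and Posner~\cite{GolPos} excluded $q=6$, $n=7$ using the nonexistence of orthogonal Latin squares of order~$6$. Lenstra~\cite{Lenstra} proved that there are no nontrivial perfect group codes if $q$ is not a prime power. Heden and Roos~\cite{HedRoos} found a divisibility condition that excludes, for example, $q=6$, $n=19$. The length $q+1$ satisfies the sphere-packing, Lloyd, and Heden--Roos conditions for every~$q$, and as far as we know, $6$ is the only value of~$q$ for which this length has been excluded. For non-prime prime powers~$q$, perfect codes of length $q+1$ inequivalent to linear ones were constructed by Lindstr\"om~\cite{Lind}. For prime~$q$, none are known~\cite[Remark~1]{Krotov}, and none exist if $q\le7$~\cite{KKO}.

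Section~\ref{s:def} contains definitions and an intrinsic description of projective codes. The rest of the paper has three parts.

The main part consists of Sections~\ref{s:plane} and~\ref{s:nonex}. From a $1$-perfect code of length $q+1$ that is projective over a group~$\Gamma$, we obtain a generalized conference matrix with a symmetry property (Theorem~\ref{th:W}) and, for abelian~$\Gamma$, a projective plane of order~$q$ (Theorem~\ref{th:plane}). We then use the symmetry to exclude all $q\equiv 2\pmod4$, $q>2$, for every group~$\Gamma$ (Theorem~\ref{th:2mod4}). These results are a multiplicative counterpart of Lenstra's theorem. His hypothesis provides a group of order $q^{q-1}$ acting on the code, while ours provides a group of order $q-1$.

In Section~\ref{s:constr}, we show that projectivity is far from linearity even over a field. In particular, for infinitely many~$q$ we construct projective $1$-perfect codes of length $q+1$ that are not equivalent to any group code.

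In Section~\ref{s:prime}, we answer the question on prime alphabets for transitive codes.

All these results assume some symmetry of the code. We do not settle either of the two questions for arbitrary codes, and even for projective codes some non-prime-power values of~$q$ remain; see the problems at the end of the paper.

\section{Preliminaries}\label{s:def}

Let $\Sigma$ be an alphabet of size $q\ge3$ with a distinguished symbol~$0$, and let $I$ be a set of $n$ coordinates. The \emph{support} of a word $\vc x\in\Sigma^I$ is the set of its nonzero coordinates, and the \emph{weight} of~$\vc x$ is the size of the support. The all-zero word is denoted by~$\vc0$. A set $C\subset\Sigma^I$ is a \emph{$1$-perfect code} if every word is at Hamming distance at most~$1$ from exactly one word of~$C$.

Throughout the paper, $n=q+1$. Then a radius-$1$ ball has $q^2$ words, so $C$ is $1$-perfect if and only if $|C|=q^{q-1}$ and the distance between distinct codewords is at least~$3$. It follows that the values in any $q-1$ coordinates can be prescribed arbitrarily and determine a unique codeword. In particular, we have the following.
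\begin{itemize}
\item[(M)] \emph{If $S\subset I$, $|S|\ge3$, then the codewords with support in~$S$ are in one-to-one correspondence with their values in any fixed $|S|-2$ coordinates of~$S$.}
\end{itemize}

Two codes are \emph{equivalent} if one is mapped to the other by a permutation of the coordinates followed by permutations of the symbols, chosen independently in each coordinate. Such a map from a code to itself is an \emph{automorphism}; it is an \emph{autotopy} if the permutation of the coordinates is trivial. A code is \emph{transitive} if its automorphisms act transitively on the codewords. A \emph{group code} is a subgroup of a direct product of $n$ groups of order~$q$.

Let $\Gamma$ be a group of order $q-1$, and let $\Sigma=\Gamma\cup\{0\}$, with $g\cdot0=0$ for $g\in\Gamma$. A code $C\subset\Sigma^I$ is \emph{projective over~$\Gamma$} if $\vc0\in C$ and
$$
(g x_i)_{i\in I}\in C\qquad\mbox{for all } g\in\Gamma,\ \vc x\in C .
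$$
No addition on~$\Sigma$ is involved. For $\Gamma=\FF_q^*$, this means that $C$ is a union of $1$-dimensional subspaces, i.e., a projective set in the sense of~\cite{Krotov}. (The term is unrelated to projective linear codes.) The next proposition shows that, up to equivalence, the projective perfect codes are those with the largest possible stabilizer of a codeword in the autotopy group.

\begin{proposition}\label{p:stab}
Let $C$ be a $1$-perfect code of length $q+1$, and let $\Gamma$ be the group of its autotopies that fix a given codeword. Then $|\Gamma|$ divides $q-1$. If $|\Gamma|=q-1$, then $C$ is equivalent to a code that is projective over~$\Gamma$.
\end{proposition}

\begin{proof}
We may assume that the codeword is~$\vc0$. Suppose that $g\in\Gamma$ fixes a nonzero symbol~$a$ in a coordinate~$i$. Take a coordinate $j\ne i$ and a nonzero symbol~$b$. The weight-$2$ word with $a$ in the coordinate~$i$ and $b$ in the coordinate~$j$ is adjacent to a codeword~$\vc c$, which must have weight~$3$ and satisfy $c_i=a$, $c_j=b$. The codewords $\vc c$ and $g\vc c$ have the same support and agree in the coordinate~$i$. By~(M), they coincide, so $g$ fixes $b$ in the coordinate~$j$. Thus $g$ is trivial in all coordinates other than~$i$. Repeating the argument from one of those coordinates, we get $g=1$.

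So $\Gamma$ acts semiregularly on the $q-1$ nonzero symbols of each coordinate, and $|\Gamma|$ divides $q-1$. If $|\Gamma|=q-1$, then these actions are regular, and we can identify the nonzero symbols with the elements of~$\Gamma$ so that $\Gamma$ acts by left multiplication.
\end{proof}

Let $A$ be a finite abelian group whose order divides $q-1$. A \emph{generalized conference matrix} of order $q+1$ over~$A$ is a matrix $W=(w_{ij})_{i,j\in I}$ with zero diagonal and with all other entries in~$A$ such that, for all distinct $i$ and~$j$, the list
$$
w_{li}w_{lj}^{-1},\qquad l\in I\setminus\{i,j\},
$$
contains every element of~$A$ the same number of times; see the survey~\cite{JunKha}. For a nontrivial character~$\chi$ of~$A$, let $W_\chi$ be the complex matrix with zero diagonal and with the other entries $\chi(w_{ij})$. By the definition,
\begin{equation}\label{e:orth}
W_\chi^{\mathrm T}\,W_{\chi^{-1}}=qE,
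\end{equation}
where $E$ is the identity matrix.

\section{From perfect codes to projective planes}\label{s:plane}

For a group~$\Gamma$, denote by $A=\Gamma/[\Gamma,\Gamma]$ its abelianization and by $\pi\in A$ the image of the product of all elements of~$\Gamma$. Since inversion permutes~$\Gamma$, we have $\pi^2=1$. For $\Gamma=\FF_q^*$, we have $\pi=-1$.

Step~(ii) of the next proof is the product argument of the Segre--Korchm\'aros lemma on nuclei in $\PG(2,q)$~\cite{SegKor}, see also~\cite{BloWil}; the point is that it requires no addition. Steps~(iii) and~(iv) parallel the passage from the circuits of a matroid with coefficients to its Grassmann--Pl\"ucker map~\cite{DreWen}.

\begin{theorem}\label{th:W}
If there is a $1$-perfect code of length $q+1$ that is projective over~$\Gamma$, then there is a generalized conference matrix $W=(w_{ij})$ of order $q+1$ over $A=\Gamma/[\Gamma,\Gamma]$ such that
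\begin{equation}\label{e:sym}
w_{ji}=\pi w_{ij}\qquad\mbox{for all distinct } i,j .
\end{equation}
\end{theorem}

\begin{proof}
Let $C$ be the code. For distinct $i,j,l\in I$, by~(M) there are exactly $q-1$ nonzero codewords with support in $\{i,j,l\}$. All of them have weight~$3$, and they form one orbit under~$\Gamma$. Hence the element
$$
\rho_l(i,j)=c_i^{-1}c_j\in\Gamma
$$
does not depend on the choice of a codeword~$\vc c$ in this orbit. Clearly,
\begin{equation}\label{e:tri}
\rho_l(j,i)=\rho_l(i,j)^{-1}
\qquad\mbox{and}\qquad
\rho_k(i,j)\,\rho_i(j,k)\,\rho_j(k,i)=1
\end{equation}
for distinct $i$, $j$, $k$ and $l\ne i,j$.

(i) \emph{For fixed $i$ and~$j$, the element $\rho_l(i,j)$ runs over~$\Gamma$ as $l$ runs over $I\setminus\{i,j\}$.} There are $q-1$ values of~$l$, so it suffices to show that these elements are distinct. Suppose that $\rho_l(i,j)=\rho_{l'}(i,j)$ with $l\ne l'$. Choose the codewords with supports $\{i,j,l\}$ and $\{i,j,l'\}$ whose $i$th entry is~$1$. Their $j$th entries also agree, so they are at distance~$2$, a contradiction.

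In the rest of the proof, we replace all elements of~$\Gamma$ by their images in~$A$.

(ii) \emph{For distinct $i$, $j$, $k$, $l$, we have}
\begin{equation}\label{e:segre}
\rho_l(i,j)\,\rho_l(j,k)\,\rho_l(k,i)=\pi .
\end{equation}
Consider the nonzero codewords with support in $S=\{i,j,k,l\}$. They form four orbits of weight~$3$, one for each $3$-subset of~$S$, and some orbits of weight~$4$. For distinct $s,t\in S$, let $F(s,t)$ be the product of the ratios $x_s^{-1}x_t$ over the orbits of weight~$4$. (The ratio is constant on each orbit.) Then
\begin{equation}\label{e:F}
F(i,j)F(j,k)F(k,i)=1,
\end{equation}
because the contribution of every orbit is~$1$.

By~(M), the codewords under consideration with $x_i\ne0$ and $x_j\ne0$ correspond bijectively to the pairs $(x_i,x_j)\in\Gamma^2$. So their orbits correspond bijectively to the ratios $x_i^{-1}x_j\in\Gamma$, and the product of the ratios over these orbits is~$\pi$. These orbits are the orbits of weight~$4$ and the two orbits with supports $\{i,j,k\}$ and $\{i,j,l\}$. Treating the pairs $(j,k)$ and $(k,i)$ in the same way, we get
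\begin{align*}
F(i,j)\,\rho_k(i,j)\,\rho_l(i,j)&=\pi,\\
F(j,k)\,\rho_i(j,k)\,\rho_l(j,k)&=\pi,\\
F(k,i)\,\rho_j(k,i)\,\rho_l(k,i)&=\pi.
\end{align*}
Multiplying these equations and using \eqref{e:tri}, \eqref{e:F}, and $\pi^3=\pi$, we obtain~\eqref{e:segre}.

We use the following elementary fact twice.

(*) \emph{Let $\sigma$ be an $A$-valued function on the ordered pairs of distinct elements of a set. If $\sigma(i,j)\sigma(j,i)=1$ and $\sigma(i,j)\sigma(j,k)\sigma(k,i)=1$ for all distinct $i,j,k$, then $\sigma(i,j)=\lambda_i\lambda_j^{-1}$ for some $\lambda_i\in A$.} Indeed, fix~$i_0$ and put $\lambda_{i_0}=1$ and $\lambda_i=\sigma(i,i_0)$ for $i\ne i_0$.

(iii) \emph{There is a generalized conference matrix $W$ over~$A$ such that}
\begin{equation}\label{e:rho}
\rho_l(i,j)=\pi\,w_{li}w_{lj}^{-1}\qquad\mbox{\emph{for all distinct} } i,j,l.
\end{equation}
For fixed~$l$, the function $\pi\rho_l$ on $I\setminus\{l\}$ satisfies the hypothesis of~(*), by \eqref{e:tri} and~\eqref{e:segre}. This gives the $l$th row of~$W$, where we put $w_{ll}=0$. By~(i) and~\eqref{e:rho}, for fixed $i$ and~$j$ the ratio $w_{li}w_{lj}^{-1}$ takes each value in~$A$ exactly $|[\Gamma,\Gamma]|$ times.

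(iv) \emph{The rows of~$W$ can be rescaled so that \eqref{e:sym} holds.} Put $\tau(i,j)=\pi w_{ij}w_{ji}^{-1}$. Then $\tau(i,j)\tau(j,i)=1$, and by \eqref{e:rho} and~\eqref{e:tri},
$$
\tau(i,j)\tau(j,k)\tau(k,i)
=\pi^3\,\frac{w_{ki}}{w_{kj}}\,\frac{w_{ij}}{w_{ik}}\,\frac{w_{jk}}{w_{ji}}
=\rho_k(i,j)\rho_i(j,k)\rho_j(k,i)=1 .
$$
By~(*), $\tau(i,j)=\lambda_i\lambda_j^{-1}$. Dividing the $i$th row by~$\lambda_i$ for each~$i$ preserves~\eqref{e:rho} and makes $\tau$ identically~$1$, which is~\eqref{e:sym}.
\end{proof}

\begin{remark}
For abelian~$\Gamma$, equations \eqref{e:sym} and~\eqref{e:rho} say that the codewords with support $\{i,j,k\}$ are the multiples of
$$
(c_i,c_j,c_k)=(w_{jk},\,w_{ki},\,w_{ij}).
$$
For the Hamming code whose check matrix has the columns $\vc h_i\in\FF_q^2$, this is Cramer's rule, with $w_{ij}=\det(\vc h_i,\vc h_j)$. So every such projective perfect code has a ``determinant'', although it need not have a check matrix.
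\end{remark}

A \emph{homology} of a projective plane with center~$O$ and axis $L\not\ni O$ is a collineation that fixes $O$ and all points of~$L$. A group of such homologies is \emph{transitive} if, on each line through~$O$, it acts transitively on the points other than~$O$ that are not on~$L$. The passage from a generalized conference matrix to a plane is classical, see~\cite{JunKha}; we include it for completeness.

\begin{theorem}\label{th:plane}
If there is a $1$-perfect code of length $q+1$ that is projective over an abelian group~$\Gamma$, then there is a self-dual projective plane of order~$q$ with a transitive group of homologies isomorphic to~$\Gamma$.
\end{theorem}

\begin{proof}
Let $W$ be the matrix from Theorem~\ref{th:W}; now $A=\Gamma$. The points of the plane are a point~$O$, points $P_i$ for $i\in I$, and the pairs $(i,g)\in I\times\Gamma$. The lines are
\begin{align*}
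L&=\{P_i:\ i\in I\},\\
L_i&=\{O,P_i\}\cup\{(i,g):\ g\in\Gamma\},&& i\in I,\\
L_{l,h}&=\{P_l\}\cup\{(i,hw_{li}):\ i\ne l\},&& l\in I,\ h\in\Gamma .
\end{align*}
There are $q^2+q+1$ points, and each line has $q+1$ of them. Two points $(i,g)$ and $(j,g')$ with $i\ne j$ lie on exactly one line, because there is exactly one $l\ne i,j$ with $w_{li}w_{lj}^{-1}=gg'^{-1}$. The points $(i,g)$ and $P_l$ with $l\ne i$ lie only on the line $L_{l,h}$ with $h=gw_{li}^{-1}$. Every other pair of points lies on exactly one of the lines $L$, $L_i$ and on no line $L_{l,h}$. So we have a projective plane of order~$q$.

The maps $(i,g)\mapsto(i,\gamma g)$, $\gamma\in\Gamma$, fixing $O$ and all~$P_i$, form a transitive group of homologies with center~$O$ and axis~$L$. Finally, by~\eqref{e:sym}, $(i,g)\in L_{l,h}$ if and only if $(l,\pi h^{-1})\in L_{i,g^{-1}}$. Hence the map
$$
O\leftrightarrow L,\qquad P_i\leftrightarrow L_i,\qquad
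(i,g)\mapsto L_{i,g^{-1}},\qquad L_{l,h}\mapsto(l,\pi h^{-1})
$$
is an isomorphism onto the dual plane.
\end{proof}

\section{Nonexistence of projective perfect codes}\label{s:nonex}

The Bruck--Ryser theorem~\cite{BruRys} states that if the order of a projective plane is congruent to $1$ or~$2$ modulo~$4$, then it is a sum of two squares. It says nothing about the orders $10$, $18$, $26$, $34$, \dots. The symmetry~\eqref{e:sym} allows us to exclude these values too, and for nonabelian groups as well.

\begin{theorem}\label{th:2mod4}
If $q\equiv2\pmod4$ and $q>2$, then there is no $1$-perfect code of length $q+1$ that is projective over a group of order $q-1$.
\end{theorem}

\begin{proof}
Suppose that such a code exists, and let $\Gamma$ be the group. Its order is odd and larger than~$1$. Groups of odd order are solvable~\cite{FeiTho}, so $A=\Gamma/[\Gamma,\Gamma]$ is nontrivial. Let $\chi$ be a character of~$A$ of an odd prime order~$\ell$, and let $W$ be the matrix from Theorem~\ref{th:W}. Since $\pi^2=1$ and $|A|$ is odd, $\pi=1$. Hence $M=W_\chi$ and $M'=W_{\chi^{-1}}$ are symmetric matrices with zero diagonal, and \eqref{e:orth} reads
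$$
MM'=qE .
$$

The entries of $M$ and~$M'$ lie in $\ZZ[\zeta]$, where $\zeta$ is a primitive $\ell$th root of unity. Let $R$ be the localization of $\ZZ[\zeta]$ at a prime ideal that contains~$2$. As $\ell$ is odd, $2$ is unramified, so $R$ is a discrete valuation ring with the maximal ideal $2R$. Moreover, $q$ has valuation~$1$. Write $M$ in the Smith normal form,
$$
M=S\,\mathrm{diag}(d_1,\ldots,d_{q+1})\,T,
$$
with $S$ and $T$ invertible over~$R$. Then
$$
M'=T^{-1}\,\mathrm{diag}(q/d_1,\ldots,q/d_{q+1})\,S^{-1}.
$$
So both $d_i$ and $q/d_i$ belong to~$R$, and exactly one of them is a unit. Therefore, over the field $R/2R$,
$$
\rank(M)+\rank(M')=q+1,
$$
which is odd. On the other hand, a symmetric matrix with zero diagonal over a field of characteristic~$2$ is alternating and has even rank. This is a contradiction.
\end{proof}

The known conditions for planes and for generalized conference matrices give further restrictions. The argument for part~(ii) below is the standard determinant argument for generalized weighing matrices, cf.~\cite{deLauney}.

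\begin{corollary}\label{c:arith}
Suppose that there is a $1$-perfect code of length $q+1$ that is projective over~$\Gamma$.
\begin{itemize}
\item[\rm(i)] If $q\equiv1\pmod4$ and $\Gamma$ is abelian, then $q$ is a sum of two squares.
\item[\rm(ii)] If $q$ is even and $\ell$ is a prime divisor of $|\Gamma/[\Gamma,\Gamma]|$, then every prime that divides~$q$ to an odd power has odd multiplicative order modulo~$\ell$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) follows from Theorem~\ref{th:plane} and the Bruck--Ryser theorem.

(ii) Take a character~$\chi$ of order~$\ell$ and put $D=\det W_\chi\in\ZZ[\zeta]$, where $\zeta$ is a primitive $\ell$th root of unity. By~\eqref{e:orth}, $D\overline D=q^{q+1}$. Let $p$ be a prime divisor of~$q$ of even order modulo~$\ell$. Then $-1$ is a power of~$p$ modulo~$\ell$, so every prime ideal of $\ZZ[\zeta]$ above~$p$ is fixed by complex conjugation. The valuation of $D\overline D$ at such an ideal is even. Since $p$ is unramified and $q+1$ is odd, $p$ divides $q$ to an even power.
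\end{proof}

For example, (i) excludes $q=21$, $33$, $57$, $69$ for abelian groups, and (ii) excludes $q=40$ and $q=56$ for all groups.

\section{Constructing nonlinear projective perfect codes}\label{s:constr}

In this section, the alphabet is $\FF_q$ and $\Gamma=\FF_q^*$. Recall from~\cite{Krotov} that a pair $(U,V)$ of subsets of a vector space is a \emph{tiling} if each vector is uniquely the sum of a vector from~$U$ and a vector from~$V$. The tiling is \emph{projective} if both sets are unions of $1$-dimensional subspaces, and it is \emph{full-rank} if both sets affinely span the space. By \cite[Proposition~1]{Krotov}, a projective tiling with $|U|=q^2$ gives a projective $1$-perfect code of length $q+1$. Conversely, such a code~$C$ gives the projective tiling $(\BB_1,C)$, where $\BB_1$ is the set of words of weight at most~$1$.

Problem~1 of~\cite{Krotov} asks for the sizes of the tiles in full-rank projective tilings. A projective tile of size~$q$ is a $1$-dimensional subspace, so $q^2$ is the smallest candidate. It is attained by the alphabet permutation method of Fraser and Gordon~\cite{FraGor}, if the permutation is chosen to be multiplicative.

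\begin{proposition}\label{p:full}
For every prime power $q\ge5$, there is a full-rank projective tiling $(U,V)$ of $\FF_q^{q+1}$ with $|U|=q^2$.
\end{proposition}

\begin{proof}
Let $H$ be a Hamming code of length $q+1$, and let $C$ be obtained from~$H$ by applying the permutation $\iota(x)=x^{q-2}$ in all coordinates. Then $C$ is $1$-perfect, and it is projective because $\iota$ is multiplicative. It remains to show that $C$ spans the space. Suppose that $\sum_t\lambda_t\iota(y_t)=0$ for all $\vc y\in H$, with $\lambda_i\ne0$. For nonzero $a$ and~$b$, choose $\vc y,\vc y'\in H$ of weight~$3$ whose supports meet only in~$i$ and such that $y_i=a$, $y'_i=b$. The equations for $\vc y$, $\vc y'$, and $\vc y+\vc y'$ give $\iota(a+b)=\iota(a)+\iota(b)$. For $b=1$, this means that $a^2+a+1=0$ for all $a\ne0,-1$, which is impossible for $q\ge5$.
\end{proof}

The code in Proposition~\ref{p:full} is equivalent to a linear one. The next construction gives codes that are not. The planar set~$V$ in the proof is one of the exterior sets used by Cossidente, Marino, and Pavese~\cite{CMP} and by Donati and Durante~\cite{DonDur} to construct nonlinear rank-metric codes; claim~(*) is due to them. We choose the parameters so that, in addition, $V$ is the graph of a function, which provides the last coordinate of a perfect code.

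\begin{theorem}\label{th:nonlin}
Let $q=r^h$, where $r\ge4$ is a power of~$2$ and $h\ge3$ is odd. Then there is a projective $1$-perfect code in $\FF_q^{q+1}$ that is not equivalent to any group code.
\end{theorem}

\begin{proof}
Let $N$ be the norm from $\FF_q$ to~$\FF_r$. Since $q-1\equiv-2\pmod{r+1}$ and $r+1$ is odd, the map $x\mapsto x^{r+1}$ permutes~$\FF_q$. Define $\varphi:\FF_q^2\to\FF_q$ by
$$
\varphi(a,b)=
\begin{cases}
0&\mbox{if } N(a)=N(b),\\
(a^rb)^{1/(r+1)}&\mbox{otherwise.}
\end{cases}
$$
Then $\varphi(\lambda a,\lambda b)=\lambda\varphi(a,b)$ for all $\lambda\in\FF_q$. So $V=\{(a,\varphi(a,b),b):\ a,b\in\FF_q\}$ is a projective subset of~$\FF_q^3$. We have $N(x^{r+1})=N(x)^2$, and hence the points of $\PG(2,q)$ in~$V$ are
$$
(0,0,1);\qquad (1,0,y),\ \ N(y)\in\{0,1\};\qquad (1,x,x^{r+1}),\ \ N(x)\notin\{0,1\}.
$$

(*) \emph{If $N(z)=1$, then the point $Z=(1,z,z^{r+1})$ is not in~$V$, and every line through~$Z$ contains at most one point of~$V$.} The first assertion is seen from the list. The line $X_1=zX_0$ meets $V$ only in $(0,0,1)$. Every other line through~$Z$ has an equation $X_2=\alpha X_1+\beta X_0$. It misses $(0,0,1)$, and the only point of the form $(1,0,y)$ on it is $(1,0,\beta)$. If $x$ and $x'$ are distinct roots of $X^{r+1}=\alpha X+\beta$, then eliminating~$\alpha$ gives $\beta=xx'(x+x')^{r-1}$, whence
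\begin{equation}\label{e:norm}
N(\beta)=N(x)N(x').
\end{equation}
Suppose that the line contains a point $(1,x,x^{r+1})$ of~$V$. Applying \eqref{e:norm} to $x$ and~$z$, we get $N(\beta)=N(x)\notin\{0,1\}$. So $(1,0,\beta)\notin V$. Moreover, by~\eqref{e:norm}, every root $x'\ne x$ has norm~$1$ and gives no point of~$V$. This proves~(*).

Now let $I=\FF_q\cup\{\infty\}$. For $\vc x\in\FF_q^I$ and $j=0,1,2$, put $s_j(\vc x)=\sum_{t\in\FF_q}x_t\,t^{r^j}$, and define
$$
C=\Big\{\vc x:\ \sum_{t\in\FF_q}x_t=0,\quad
x_\infty=s_1(\vc x)+\varphi\big(s_0(\vc x),s_2(\vc x)\big)\Big\}.
$$
The code $C$ is projective and has $q^{q-1}$ words. The second equation says that the vector $v(\vc x)=\big(s_0(\vc x),\,s_1(\vc x)+x_\infty,\,s_2(\vc x)\big)$ belongs to~$V$.

(i) \emph{$C$ is $1$-perfect.} Two distinct codewords $\vc x$ and~$\vc y$ differ in at least two coordinates from~$\FF_q$. Suppose that they differ only in the coordinates $t,t'\in\FF_q$, and put $\delta=t+t'$. Then, for some $a\ne0$,
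$$
v(\vc x)-v(\vc y)=a\,(\delta,\delta^r,\delta^{r^2})=a\delta\,(1,z,z^{r+1}),\qquad z=\delta^{r-1},
$$
and $N(z)=1$. So the point $(1,z,z^{r+1})$ lies in~$V$ or on a line through two points of~$V$, contrary to~(*). Hence the code distance is at least~$3$.

(ii) \emph{$C$ is not equivalent to a group code.} Every group code has the following property, which is preserved by equivalence: if two codewords differ from a codeword~$\vc c$ in disjoint sets of coordinates, then making both changes in~$\vc c$ gives a codeword. We show that it fails for~$C$ with $\vc c=\vc0$.

Let $T=\{0,\delta_1,\delta_2,\delta_3\}$, where $\delta_1,\delta_2,\delta_3\in\FF_q$ are linearly independent over~$\FF_r$. The Moore determinant $\det\big(\delta_i^{r^j}\big)_{1\le i\le 3,\,0\le j\le 2}$ is nonzero. So the vectors $(1,t,t^r,t^{r^2})$, $t\in T$, form a basis of~$\FF_q^4$, and the same holds for every translate of~$T$. Since $q\ge64$, there is a translate $T'$ disjoint from~$T$. Choose $b$ with $N(b)\notin\{0,1\}$. There are words $\vc x$ and~$\vc y$ with supports in $T$ and~$T'$, respectively, with zero sums of entries, and with $v(\vc x)=(1,0,0)$, $v(\vc y)=(0,0,b)$. Both are codewords. But $v(\vc x+\vc y)=(1,0,b)\notin V$, so $\vc x+\vc y\notin C$.
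\end{proof}

\section{Transitive perfect codes over prime alphabets}\label{s:prime}

The construction in Theorem~\ref{th:nonlin}, like those in~\cite{Lind}, needs a proper subfield. Over a prime alphabet, there are no transitive examples at all.

\begin{theorem}\label{th:prime}
If $p$ is an odd prime, then every transitive $1$-perfect code of length $p+1$ over an alphabet of size~$p$ is equivalent to the Hamming code.
\end{theorem}

\begin{proof}
Take $\Sigma=\FF_p$ and $I=\FF_p\cup\{\infty\}$. The translations of $\FF_p^I$ and the coordinate shift $\theta:t\mapsto t+1$, $\infty\mapsto\infty$, generate a Sylow $p$-subgroup~$Q$ of the group of all equivalence maps. Let $C$ be the code. Since $|C|=p^{p-1}$, a Sylow $p$-subgroup~$P$ of its automorphism group is transitive on~$C$. Passing to an equivalent code, we may assume that $P\subset Q$.

The translations in~$P$ form a linear code~$K$, which has index $1$ or~$p$ in~$P$. The code $C$ is a union of cosets of~$K$. If $\dim K=p-1$, then $C$ is a coset of a linear $1$-perfect code, and we are done. Otherwise $\dim K=p-2$ and the index is~$p$, so $K$ is invariant under~$\theta$.

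(i) \emph{$K$ has a check matrix with the columns $\vc h_t=(1,t,at^2)$, $t\in\FF_p$, and $\vc h_\infty=(0,0,1)$, for some $a\in\FF_p$.} The operator $\theta-1$ is nilpotent, so its cube vanishes on the $3$-dimensional space~$K^\perp$. Hence $K^\perp\subset M=\langle1,t,t^2,e_\infty\rangle$, where the three polynomials are regarded as vectors vanishing at~$\infty$, and $e_\infty$ is the unit vector at~$\infty$. As $\theta$ acts trivially on the $1$-dimensional space $M/K^\perp$, we have $K^\perp\supset(\theta-1)M=\langle1,t\rangle$. Since $K$ has no words of weight~$1$, some vector of~$K^\perp$ is nonzero at~$\infty$. Thus $K^\perp=\langle1,\,t,\,at^2+e_\infty\rangle$.

Let $V\subset\FF_p^3$ be the set of the syndromes of the $p$ cosets of~$K$ in~$C$, and let $(v_0,v_1,v_2)$ be the difference of two distinct elements of~$V$. Because the code distance is~$3$, this vector is not a linear combination of two columns.

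(ii) \emph{$v_0=0$, $v_1\ne0$, $v_2\ne0$, and $a=0$.} If $v_0\ne0$, then the vector is a combination of $\vc h_{v_1/v_0}$ and~$\vc h_\infty$. If $v_0=v_1=0$, then it is a multiple of~$\vc h_\infty$. So $v_0=0$ and $v_1\ne0$. For $s\ne t$, the vector $\vc h_s-\vc h_t$ is proportional to $(0,1,a(s+t))$, and $s+t$ takes all values in~$\FF_p$. Therefore $a=0$ and $v_2\ne0$.

By~(ii), $V=\{(c,\psi(z),z):\ z\in\FF_p\}$ for a constant~$c$ and a permutation~$\psi$ of~$\FF_p$. So $C$ is defined by the equations
$$
\sum_{t\in\FF_p}x_t=c,\qquad \sum_{t\in\FF_p}t\,x_t=\psi(x_\infty),
$$
and it is equivalent to the Hamming code.
\end{proof}

We end with the questions that the results above leave open.

\begin{problem}
Must $q$ be a prime power if there is a projective $1$-perfect code of length $q+1$? For abelian groups, by Theorem~\ref{th:plane}, this would follow from the prime power conjecture for self-dual planes with a transitive abelian group of homologies. The results of Section~\ref{s:nonex} give no restriction if $q\equiv3\pmod4$.
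\end{problem}

\begin{problem}
Is the plane in Theorem~\ref{th:plane} always Desarguesian?
\end{problem}

\begin{problem}
Does Theorem~\ref{th:2mod4} hold without the assumption that the code is projective? The first open case is a $(11,10^9,3)_{10}$ code.
\end{problem}

\end{document}
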